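\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\oL}{\overline{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title[Herstein's Lie Map Problems for Superalgebras]{Herstein's Lie Map Problems for Superalgebras with Superinvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the Lie superalgebra of skew elements of an associative superalgebra with superinvolution. For nontrivially graded simple superalgebras of dimension greater than $16$ over their centroids, every isomorphism between the central quotients of the Lie superalgebras $[K,K]$ is induced by an associative isomorphism, except for forms of $\mf{osp}(4|2)$ in characteristic $3$. Superderivations are of standard form without exception. The isomorphism theorem extends to prime superalgebras. Both theorems also hold, with no primeness assumption, for all unital superalgebras that have no small simple quotients.
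\end{abstract}

\maketitle

\section{Introduction}

A simple associative algebra $A$ gives rise to the Lie algebra $[A,A]$ and, if it has an involution with skew elements $K$, to the Lie algebra $[K,K]$. Outside small dimensions these are simple modulo their centers. Herstein \cite{Her} asked whether their isomorphisms and derivations come from associative ones. The answer, completed by Beidar, Bre\v sar, Chebotar and Martindale \cite{BBCM}, is affirmative for prime algebras apart from some low dimensions; see also \cite{BMM,FI}.

The simplicity theorems were carried over to superalgebras in \cite{Mon,GS,GLS}. Much less is known about the maps. Following \cite{BB}, Bahturin, Bre\v sar and \v Spenko \cite{BBS} settled the first of ``Herstein's problems for superalgebras'': they described the Lie superautomorphisms of a whole central simple superalgebra. Wang's theory of functional identities in superalgebras \cite{W1} has been applied to skew elements \cite{W2} and to Lie ideals \cite{W3}. As is pointed out in \cite{BBS}, that method needs odd elements of large algebraic degree. It therefore misses, for instance, all gradings induced by an idempotent of small rank. In finite dimension and characteristic $0$ the derivations and automorphisms are known from the work of Kac \cite{Kac} and Serganova \cite{Ser}; for derivations in positive characteristic see \cite{BGLL}.

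In this paper we solve the isomorphism and derivation problems for the central quotients of $[K,K]$ and $[A,A]$, for all nontrivially graded simple superalgebras of dimension greater than $16$ over the centroid. They may be infinite-dimensional and need not be unital. All the maps are of standard form, apart from a triality of $\mf{osp}(4|2)$ in characteristic $3$, and the bound $16$ cannot be lowered. For isomorphisms the result holds for prime superalgebras as well (Theorem \ref{Tmain}).

We also show that primeness can be dropped altogether. The same conclusions hold for every unital superalgebra with superinvolution whose simple quotients exceed an absolute bound in dimension (Lemma \ref{Lexamples} and Theorem \ref{Tfull}). To our knowledge this is new even for ordinary algebras with involution. The closest results of this kind are those of Bezushchak, Kashuba and Zelmanov \cite{BKZ}, on Lie isomorphisms of rings with three orthogonal full idempotents, and of Bre\v sar and Zelmanov \cite{BZ}, on Jordan homomorphisms.

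The proof has two cases. In the first the superalgebra is large. As in \cite{BB} we pass to the Grassmann envelope, which is far from semiprime. We show that a single generic \emph{even} skew element is nevertheless enough to solve the functional identities there, so nothing has to be assumed about the odd part. In the second case the superalgebra is finite-dimensional, and we recover its associative structure from the action of the even part of the Lie superalgebra on the odd part. The last section puts the two cases together.

\section{Preliminaries}\label{Sprel}

All algebras are over a field $F$ with
$$\mathrm{char}(F)\ne 2,$$
and all maps are $F$-linear. A \emph{superalgebra} $A=A_0\oplus A_1$ is associative and possibly nonunital. Its ideals and Lie ideals are graded, and homomorphisms are even. We write $[x,y]$ for the supercommutator, $Z(A)$ for the supercenter, and $\langle S\rangle$ for the subalgebra generated by $S$. In an ungraded algebra we put $x\circ y=xy+yx$.

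A \emph{$*$-superalgebra} is a superalgebra with a superinvolution, that is, an even linear map with $a^{**}=a$ and $(ab)^*=(-1)^{|a||b|}b^*a^*$. We set
\begin{gather*}
K(A)=\{a\in A\mid a^*=-a\},\qquad L(A)=[K(A),K(A)],\\
\oL(A)=L(A)/(L(A)\cap Z(A)),\qquad A^\circ=\langle[L(A),L(A)]\rangle,
\end{gather*}
and omit $A$ when it is understood. Superalgebras without superinvolution are included in this setting: if $A=U\times U^{\rm op}$, with the superopposite product and the exchange superinvolution, then $K(A)\cong U$ as Lie superalgebras.

The supercommutator of two classes modulo $Z(A)$ is a well defined element of $A$. If a homomorphism $\psi:B\to A$ induces $\varphi:\oL(B)\to\oL(A)$, then
\begin{equation}\label{eind}
\psi([x,y])=[\varphi(x),\varphi(y)]\quad\text{for all }x,y\in\oL(B).
\end{equation}
Hence $\psi$ is determined by $\varphi$ on $B^\circ$. The same applies to superderivations. This gives all the uniqueness assertions below.

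\begin{lemma}\label{Lperf}
If $A^\circ=A$, then $L=[L,L]$.
\end{lemma}

\begin{proof}
The Lie ideal $U=[L,L]$ of $K$ generates $A$, and $[xy,a]=[x,ya]\pm[y,ax]$. So $[A,A]=[U,A]$. Taking skew parts gives $L\subseteq[U,K]\subseteq U$.
\end{proof}

A $*$-superalgebra $A$ with $A^2\ne0$ is \emph{$*$-simple} if its only $*$-ideals are $0$ and $A$, and \emph{$*$-prime} if products of nonzero $*$-ideals are nonzero. We recall some standard facts; see \cite{BMMb,Row} for the underlying ring theory. A $*$-prime superalgebra is semiprime as an algebra, and its grading extends to its maximal left algebra of quotients $Q(A)$. Every nonzero $*$-ideal is essential. A subalgebra containing such an ideal has the same maximal left algebra of quotients as $A$, and is PI only if $A$ is.

Suppose that $A$ is $*$-prime and PI. Its even symmetric central elements form a domain, whose field of fractions we denote by $E$. By the Posner--Rowen theorem, $\widehat A=Q(A)$ is the localization of $A$ at the nonzero elements of this domain. It is finite-dimensional over $E$, and $\widehat A\otimes_E\overline E$ is $*$-simple. We define the \emph{central dimension}
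$$\cdim A=\dim_E\widehat A\,/\dim_E Z(\widehat A),$$
and put $\cdim A=\infty$ if $A$ is not PI. For a simple superalgebra this is the dimension over the even part of the centroid. For $U\times U^{\rm op}$ it is the corresponding dimension of $U$.

Over an algebraically closed field, the finite-dimensional $*$-simple superalgebras are known \cite{Rac,GS,BTT}. Those with $A_1\ne0$ and $\cdim A>16$ are of the following four types.
\begin{itemize}
\item[(sl)] $A=U\times U^{\rm op}$ with $U=M(m|n)$, $m\ge n\ge1$, $m+n\ge5$. Here $\oL=\mf{psl}(m|n)$.
\item[(q)] $A=U\times U^{\rm op}$ with $U=M_n(F)\oplus M_n(F)\omega$, $n\ge3$, where $\omega$ is odd, $\omega^2=1$, and $\omega$ commutes with $M_n(F)$. Here $\oL=\mf{pgl}_n\oplus\mf{sl}_n\omega$.
\item[(osp)] $A=M(m|2n)$, $m,n\ge1$, $m+2n\ge5$, with the orthosymplectic superinvolution. Here $\oL=\mf{osp}(m|2n)$.
\item[(pe)] $A=M(n|n)$, $n\ge3$, with the superinvolution adjoint to an odd form. Here $\oL$ consists of the matrices $\left[\begin{smallmatrix}a&b\\c&-a^T\end{smallmatrix}\right]$ with $\operatorname{tr}a=0$, $b^T=b$, $c^T=-c$.
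\end{itemize}
In each case $L$ is perfect and $\oL$ is simple \cite{Mon,GS,GLS}.

Let $e_{ij}$ be the matrix units, taken in the first factor in types (sl) and (q), and let $f_{ij}=e_{ij}-e_{ij}^*$. In types (osp) and (pe) choose the basis so that $e_{ij}^*=\pm e_{j'i'}$, where $i\mapsto i'$ has at most one fixed point. In the other types put $i'=i$. If $i\ne k$ and $j\notin\{i,i',k,k'\}$, then $f_{ij},f_{jk}\in L$ and
\begin{equation}\label{eunits}
f_{ij}f_{jk}=e_{ik},\qquad [f_{ij},f_{jk}]=f_{ik}.
\end{equation}
In type (q) one obtains $e_{ik}\omega$ in the same way. A suitable $j$ always exists, so $A^\circ=A$ in all four types.

\section{Functional identities and Lie maps without a grading}\label{Sfi}

Put $\ell=52$, and consider the following value of the Capelli polynomial:
$$c(t;y)=\sum_\pi\operatorname{sgn}(\pi)\,t^{\pi(0)}y_1t^{\pi(1)}y_2\cdots y_{\ell-1}t^{\pi(\ell-1)},$$
where $\pi$ runs over the permutations of $\{0,\dots,\ell-1\}$. In this section $\Lambda$ is an ungraded algebra with involution and $t\in\Lambda$ is skew. Let $J$ be the ideal spanned by all $b\,c(t;y)\,b'$ with $b,b',y_i\in\Lambda$. \emph{We assume that $J$ has zero left and right annihilator in $\Lambda$.} We do not assume that $\Lambda$ is semiprime.

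Let $Q$ be the maximal left ring of quotients of $\Lambda$ \cite{Ut}, let $C$ be its center, and put $X=[t,K(\Lambda)]$. We use three properties.
\begin{itemize}
\item[(Q1)] For $c\in J$ and $0\le i<\ell$ there are $b_k,b_k'\in\Lambda$ such that $\sum_kb_kt^jb_k'=\delta_{ij}c$ for $0\le j<\ell$.
\item[(Q2)] If $q\in Q$ and $Jq=0$ or $qJ=0$, then $q=0$. The centralizer of $\Lambda$ in $Q$ is $C$.
\item[(Q3)] Every left $\Lambda$-module map from $J$ or $\Lambda$ to $Q$ is right multiplication by an element of $Q$.
\end{itemize}
The first holds because the Capelli polynomial is alternating. The other two are basic properties of $Q$, since $J$ is a dense left ideal.

The arguments in this section adapt the elimination method and the quasi-polynomials of the theory of functional identities \cite{FI}. The use of cubes comes from \cite{BMM}, and the idea of first extending a map from a Lie ideal comes from \cite{BBCM}. We give full proofs, since neither primeness nor a description of $C$ is available to us.

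Let $a_1,\dots,a_d$ be variables in $\Lambda$. A \emph{letter} is one of the symbols $a_i,a_i^*$. \emph{Right}, \emph{left} and \emph{central terms} of exponent $u\ge0$ are, respectively, the functions
$$Ezt^u,\qquad t^uzE,\qquad\lambda t^u.$$
Here $z$ is a letter, the coefficient $E$ is a $Q$-valued multilinear function of the variables not involved in $z$, and $\lambda$ is a $C$-valued multilinear function of all the variables. Like terms are always collected. For any set of variables, $\cR_m$ denotes the space of sums of right and central terms of exponent at most $m$.

\begin{lemma}\label{Lone}
Let $m+2d<\ell$. If an expression in $\cR_m$ vanishes identically, then all its coefficients vanish. The same holds with left terms in place of right terms.
\end{lemma}

\begin{proof}
First let $H=\sum E_{z,u}zt^u=0$ involve $k$ letters, with exponents at most $m$, and assume only that $m+k\le\ell$. We use induction on $k$. If $k=1$, then (Q1) gives $E_{z,u}\Lambda J=0$, so $E_{z,u}=0$.

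Let $k>1$. After renumbering, and possibly substituting $a_1^*$ for $a_1$, we may assume that the letter $a_1$ occurs. It does not occur as a letter in $H(a_1t)-Ht$. For $z\ne a_1$, the coefficient of $zt^u$ there is $\theta E_{z,u}-E_{z,u-1}$, where $\theta E=-Et$ if $z=a_1^*$ and $\theta E=E(a_1t)$ otherwise. These coefficients vanish by induction. Descending induction on $u$ gives $E_{z,u}=0$ for $z\neq a_1$, and we are left with the case $k=1$.

If $H$ also has central terms, they disappear in $tH-Ht$, whose coefficients are $tE_{z,u}-E_{z,u-1}$. So again $E_{z,u}=0$. Finally, $\sum\lambda_ut^u=0$ implies $\lambda_uJ=0$ by (Q1). The proof for left terms is symmetric.
\end{proof}

\begin{lemma}\label{Ltwo}
Suppose that
$$H=\sum_{z,u}E_{z,u}zt^u+\sum_{z,v}t^vzF_{z,v}=0,$$
with exponents at most $m$, and that $k$ letters occur in the second sum. If $2(m+k+d)\le\ell$, then every $F_{z,v}$ lies in $\cR_m$.
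\end{lemma}

\begin{proof}
We may assume that $a_1$ occurs in the second sum. We first treat $k=1$, under the weaker assumption $m+2d<\ell$. Then $H(ta_1)-tH$ has only right terms, and the coefficient of $a_1^*t^u$ is $-E_{a_1^*,u-1}-tE_{a_1^*,u}$. Lemma \ref{Lone} therefore gives $E_{a_1^*,u}=0$ for all $u$.

Fix $v$. For $c\in J$ take $b_k,b_k'$ as in (Q1) with $i=v$. The identity $\sum b_kH(b_k'a_1)=0$ has the form
$$ca_1F_{a_1,v}=\sum_{u\le m}P_u(c)\,a_1t^u+\sum_{z\ne a_1,a_1^*}\ \sum_{u\le m}G_{z,u}(c;a_1)\,zt^u,$$
where the other variables are suppressed. By Lemma \ref{Lone} the coefficients are determined by $c$. Hence $P_u:J\to Q$ is a bimodule map, $G_{z,u}(c;a)$ is left $\Lambda$-linear in $c$, and $G_{z,u}(cb;a)=G_{z,u}(c;ba)$.

By (Q2) and (Q3), $P_u(c)=c\lambda_u$ with $\lambda_u\in C$. Similarly $G_{z,u}(c;a)=cg(a)$ with $g(ba)=bg(a)$, so that $G_{z,u}(c;a)=ca\,p_{z,u}$. The elements $\lambda_u$ and $p_{z,u}$ are unique, hence multilinear in the suppressed variables. Cancelling $ca_1$ we get $F_{a_1,v}\in\cR_m$.

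Now let $k>1$. The identity $H(ta_1)-tH=0$ has exponents at most $m+1$ and no left terms in the letter $a_1$. For $z\ne a_1$ the coefficient of $t^vz$ is $\theta F_{z,v}-F_{z,v-1}$, where $\theta F=-tF$ if $z=a_1^*$ and $\theta F=F(ta_1)$ otherwise. By induction it lies in $\cR_{m+1}$. Since $\theta\cR_j\subseteq\cR_{j+1}$, descending induction on $v$ gives $F_{z,v}\in\cR_{2m+1}$ for $z\ne a_1$. The corresponding terms $t^vzF_{z,v}$ are then sums of right terms, and the case $k=1$ gives $F_{a_1,v}\in\cR_{2m+1}$ too.

Write $F_{z,v}=\sum p_{z,v,z',u}z't^u+\sum\lambda_{z,v,u}t^u$ and substitute this into $H=0$. By Lemma \ref{Lone},
$$E_{z',u}+\sum_{z,v}t^vz\,p_{z,v,z',u}+\sum_v\lambda_{z',v,u}t^v=0.$$
For $u>m$ we have $E_{z',u}=0$. The left-hand version of Lemma \ref{Lone} then shows that all $p$ and $\lambda$ with $u>m$ vanish.
\end{proof}

Now let $\alpha_i:S_i\to Q$, $1\le i\le d$, be linear maps with $X\subseteq\alpha_i(S_i)+C$. Let $x_i$ be a variable in $S_i$; inside products we write $x_i$ for $\alpha_i(x_i)$. A \emph{quasi-polynomial} is an expression $\sum_w\lambda_ww$. Here $w$ runs over the words in the $x_i$ with no repeated variable, including the empty word, and $\lambda_w$ is a $C$-valued multilinear function of the variables not in $w$.

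\begin{proposition}\label{Pquasi}
{\rm(a)} If $d\le12$, a quasi-polynomial that vanishes identically has zero coefficients.

{\rm(b)} Let $d\le8$, and let $f_i$ be a $Q$-valued multilinear function of the variables other than $x_i$. If $\sum_i[x_i,f_i]\in C$ identically, then each $f_i$ is a quasi-polynomial.
\end{proposition}

\begin{proof}
Suppose first that every $\alpha_i$ is the inclusion of $X$. We pull functions back to $\Lambda$ by $x_i=[t,a_i-a_i^*]$, and return to $X$ along a linear section of this map. Call a multilinear function $f$ \emph{left} if $f=\sum_jx_j(\partial_jf)+\lambda$, and \emph{right} if $f=\sum_i(f\partial_i)x_i+\lambda'$. Here $\lambda,\lambda'$ are central, $\partial_jf$ is independent of $x_j$, and $f\partial_i$ is independent of $x_i$. These expressions are unique by Lemma \ref{Lone}. Induction on $d$ now gives (a).

We claim that if $d\le 8$ and $f$ is both left and right, then
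\begin{equation}\label{eboth}
\partial_jf\text{ is right},\qquad f\partial_i\text{ is left},\qquad(\partial_jf)\partial_i=\partial_j(f\partial_i).
\end{equation}
Put $E_i=f\partial_i$ and $F_j=\partial_jf$, so that $\sum x_jF_j-\sum E_ix_i\in C$. Commuting with $t$ we get an identity with exponents at most $2$, in which $F_j$ is the coefficient of $t^2a_j$. As $2(2+16+8)=\ell$, Lemma \ref{Ltwo} gives $F_j\in\cR_2$. Let $\sum_u\lambda_{j,u}t^u$ be the central part of $F_j$. Substitute $F_j$ into the original relation and use Lemma \ref{Lone}. The coefficients of $a_it^3$ and $a_it^2$ give $\lambda_{i,2}=0$ and $\lambda_{i,1}=0$. The coefficient of $a_it$ then gives $E_i=\sum_jx_jp_{ji}+\lambda_{i,0}$ for some functions $p_{ji}$. By uniqueness $F_j=\sum_ip_{ji}x_i+\lambda_{j,0}$, which proves \eqref{eboth}.

For (b), the function $H=\sum x_if_i$ is left and right, and $\partial_iH=H\partial_i=f_i$. Put $H_\emptyset=H$. We show by induction on the length of a word $w$ in distinct indices that $H_w$ is left and right, so that $H_{wk}=\partial_kH_w$ is defined, and that $H_w\partial_k=H_{kw}$. Write $w=w'j=iw''$. By \eqref{eboth}, $H_w=\partial_jH_{w'}$ is right, $H_w=H_{w''}\partial_i$ is left, and
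$$H_w\partial_k=\partial_j(H_{w'}\partial_k)=\partial_jH_{kw'}=H_{kw}.$$
Since all $H_w$ are left, repeated expansion shows that $f_i=H_i$ is a quasi-polynomial.

In the general case replace $S_i$ by $S_i\oplus C$ and $\alpha_i$ by $(s,c)\mapsto\alpha_i(s)+c$, and let the given functions be independent of $c$. A quasi-polynomial remains one, with the same coefficients at its longest words. So we may assume that $S_i=X\oplus Y_i$ and that $\alpha_i$ is the identity on $X$. Say that a tuple has \emph{pattern} $P$ if $x_i\in Y_i$ for $i\in P$ and $x_i\in X$ otherwise.

If (a) fails, choose a smallest $P$ such that some coefficient is nonzero on a tuple of pattern $P$. On tuples of this pattern, the terms whose words meet $P$ vanish by minimality. Fixing the variables indexed by $P$, we contradict (a) for $X$.

For (b), call a solution $(f_i)$ \emph{formal} if the $f_i$ are quasi-polynomials and all coefficients of $\sum[x_i,f_i]$ vanish. Suppose that, after subtracting formal solutions, the $f_i$ vanish on all patterns of size less than $k$. Let $|P|=k$. On tuples of pattern $P$ the terms with $i\in P$ vanish. By the case already treated, the $f_i$ with $i\notin P$ restrict to a formal solution in the variables from $X$, and by (a) its coefficients are multilinear in the remaining variables too. Extend these coefficients by projecting $S_j$ onto $Y_j$ for $j\in P$ and onto $X$ for $j\notin P$. Taking the zero function for $i\in P$, we obtain a formal solution on the spaces $S_j$. It agrees with $(f_i)$ on the pattern $P$ and vanishes on patterns not containing $P$. Subtracting these solutions for all $P$ increases $k$ by one. Eventually all $f_i$ become zero.
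\end{proof}

\begin{theorem}\label{Tungraded}
Let $B$ be any algebra with involution and $S$ a Lie ideal of $K(B)$. Let $\varphi:S\to Q/C$ be a Lie homomorphism whose image contains $(X+C)/C$. Then there is a homomorphism $\psi:\langle S\rangle\to Q$ with $\psi(s)+C=\varphi(s)$ for all $s\in S$.
\end{theorem}

\begin{proof}
Put $T(x,y,z)=xyz+zyx$. Every associative algebra satisfies
\begin{gather}
[T(x,y,z),w]+[T(y,z,w),x]+[T(z,w,x),y]+[T(w,x,y),z]=0,\label{ecyc}\\
\begin{split}
&T(x,y,T(u,v,z))-T(u,v,T(x,y,z))\\
&\qquad=T(T(x,y,u),v,z)-T(u,T(y,x,v),z).
\end{split}\label{ejordan}
\end{gather}

\emph{Step 1: enlarging $S$.} Let $\widetilde S$ be the set of $k\in K(B)$ for which there is $q\in Q/C$ with $\varphi([k,s])=[q,\varphi(s)]$ in $Q/C$ for all $s\in S$. Such a $q$ is unique, by Proposition \ref{Pquasi}(b) with $d=1$. Thus $\widetilde S$ is a Lie subalgebra containing $S$, and $\varphi(k)=q$ extends $\varphi$ to a Lie homomorphism on $\widetilde S$. Choose a linear lift $\alpha:\widetilde S\to Q$.

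We claim that $\widetilde S$ is closed under $T$. By induction on $m=0,1,2,3$ we show that $T(x,y,z)\in\widetilde S$ if $m$ of the arguments are arbitrary in $\widetilde S$ and each of the others is a commutator of two elements of $S$. Make these substitutions in \eqref{ecyc}, together with $w=[w_1,w_2]$, $w_i\in S$, and apply $\alpha$. For $k\in K(B)$ and $s,s'\in S$ we have
\begin{equation}\label{ecoc}
\alpha([k,[s,s']])\equiv[\alpha([k,s]),\alpha(s')]+[\alpha(s),\alpha([k,s'])]\pmod C.
\end{equation}
This expands the terms of \eqref{ecyc} whose last entry is a commutator. In each remaining term the value of $T$ lies in $\widetilde S$ by induction, so that $\alpha$ preserves the bracket modulo $C$. We obtain an identity as in Proposition \ref{Pquasi}(b), in at most eight variables. Hence $\delta(w)=\alpha([T(x,y,z),w])$, for $w\in S$, is a quasi-polynomial:
$$\delta(w)=\sum_{p,q}\lambda_{p,q}\,pwq+\sum_p\mu_p(w)\,p.$$
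Here $p,q$ are words in the other variables, and $\lambda_{p,q}$ is independent of $w$.

By \eqref{ecoc}, $\delta([w_1,w_2])\equiv[\delta(w_1),w_2]+[w_1,\delta(w_2)]$ modulo $C$. We compare coefficients, taking $p,q$ nonempty. The words $pw_1w_2q$, $w_1pw_2$, $w_1w_2$ and $pw_2$ give, in turn,
$$\lambda_{p,q}=0,\qquad\lambda_{p,\emptyset}+\lambda_{\emptyset,p}=0,\qquad\lambda_{\emptyset,\emptyset}=0,\qquad\mu_p=0.$$
So $\delta(w)\equiv[\sum_p\lambda_{p,\emptyset}\,p,\ w]$, which means that $T(x,y,z)\in\widetilde S$.

\emph{Step 2: a lift preserving $T$.} By \eqref{ecyc} and Proposition \ref{Pquasi}(b), $\alpha(T(x,y,z))$ is a quasi-polynomial on $\widetilde S$. Since $T(x,y,z)=T(z,y,x)$ and $T(x,y,z)-T(y,x,z)=[[x,y],z]$, its difference from $xyz+zyx$ is symmetric in $x,y,z$ modulo $C$. Therefore
\begin{align*}
\alpha(T(x,y,z))={}&xyz+zyx+\beta\,(xyz+xzy+yxz+yzx+zxy+zyx)\\
&+\gamma(x)\,y\circ z+\gamma(y)\,x\circ z+\gamma(z)\,x\circ y\\
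&+\mu(y,z)x+\mu(x,z)y+\mu(x,y)z+\nu(x,y,z),
\end{align*}
with central coefficients. Apply $\alpha$ to \eqref{ejordan} and expand. The inner triples are $\{u,v,z\}$, $\{x,y,z\}$, $\{x,y,u\}$, $\{x,y,v\}$, and in a word of length five the inner triple occupies consecutive places. So the words $uvxzy$ and $vuxzy$ come only from the second term. Their coefficients give $(1+\beta)\beta=0=\beta^2$, whence $\beta=0$.

Replacing $\alpha$ by $\alpha+\gamma$ we may now assume that $\gamma=0$. Then the words $uvy$ and $uv$ also come only from the second term of \eqref{ejordan}. They give $\mu(x,z)=0$ and $\nu(x,y,z)=0$. Thus $\alpha$ preserves $T$.

Let $\varepsilon(w,x)=\alpha([w,x])-[\alpha(w),\alpha(x)]\in C$. Since $\ad w$ is a derivation of $T$,
$$\varepsilon(w,T(x,y,z))=\varepsilon(w,x)\,y\circ z+\varepsilon(w,y)\,x\circ z+\varepsilon(w,z)\,x\circ y.$$
By Proposition \ref{Pquasi}(a), $\varepsilon=0$. So $\alpha$ is also a Lie homomorphism.

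\emph{Step 3: the associative extension.} The sum $R=\widetilde S+\widetilde S\circ\widetilde S$ is direct, its summands being skew and symmetric. We have
\begin{equation}\label{eext}
(x\circ y)\circ z=T(x,y,z)+T(y,x,z),\qquad[x\circ y,z]=x\circ[y,z]+[x,z]\circ y.
\end{equation}
Suppose that $\sum x_i\circ y_i=0$. Then $q=\sum\alpha(x_i)\circ\alpha(y_i)$ anticommutes with $\alpha(\widetilde S)$. It therefore both commutes and anticommutes with $[\alpha(z),\alpha(z')]=\alpha([z,z'])$. Hence $(qx)x'-(qx')x=0$ for all $x,x'\in X$, and two applications of Lemma \ref{Lone} give $q=0$. So we can define
$$\psi\Bigl(s+\sum x_i\circ y_i\Bigr)=\alpha(s)+\sum\alpha(x_i)\circ\alpha(y_i).$$
From \eqref{eext} and $2rz=r\circ z+[r,z]$ we get $rz\in R$ and $\psi(rz)=\psi(r)\psi(z)$ for $r\in R$, $z\in\widetilde S$. Thus $R=\langle\widetilde S\rangle$ and $\psi$ is a homomorphism.
\end{proof}

\section{First case: superalgebras without small quotients}\label{Sfirst}

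Let $A$ be a $*$-superalgebra and let $\xi=(\xi_1,\xi_2,\dots)$ be commuting even indeterminates. For $t\in K(A)_0[\xi]$, let $I_t$ be the span of the coefficients of all polynomials $a\,c(t;y)\,a'$ with $a,a',y_i\in A$. It is a $*$-ideal of $A$. We call $A$ \emph{ample} if some $I_t$ has zero right annihilator in $A$, and \emph{full} if, in addition, this $I_t$ equals $A$.

\begin{lemma}\label{Lexamples}
Put $N=2\ell^2=5408$.
\begin{itemize}
\item[(a)] If $A$ is $*$-prime and $\cdim A\ge N$, then $A$ is ample. If it is also $*$-simple, then it is full.
\item[(b)] If $A$ is unital and all its $*$-simple quotients have central dimension at least $N$, then $A$ is full.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to find a nonzero $I_t$. If there is none, then $c(t;y)=0$ for all $t$ and $y$, by semiprimeness. Take $t=\sum\xi_j(x_j-x_j^*)$ with $x_j\in A_0$. The coefficient of $\xi_1\cdots\xi_{\ell(\ell-1)/2}$ is a nontrivial multilinear identity with involution for $A_0$. An algebra with such an identity is PI \cite{Am}, and a superalgebra with PI even part is PI \cite{BC}. So $A$ is PI.

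By specialization, $c(t;y)$ vanishes on $\widehat A\otimes_E\overline E$ for every even skew $t$. By the classification in Section \ref{Sprel} and its ungraded counterpart, this algebra maps onto some $M_k(\overline E)$ with $k\ge\ell$, and an even skew element maps to a diagonal matrix with distinct entries. For this element and $y_i=e_{i,i+1}$, the value $c(t;y)$ is a nonzero Vandermonde determinant times $e_{1\ell}$. This is a contradiction.

(b) Even skew elements lift from quotients. So by (a), $\sum_tI_t$ lies in no maximal $*$-ideal, and $1\in I_{t_1}+\dots+I_{t_r}$ for some $t_j$. Take $t=\sum\eta_jt_j$, where the $\eta_j$ are indeterminates from $\xi$ that have not yet been used.
\end{proof}

Let $G$ be the Grassmann algebra over $F[\xi]$ on countably many odd generators. For a graded space $V$ put $V^\natural=G_0\otimes V_0+G_1\otimes V_1$. Then $A^\natural$ is an ordinary algebra with involution under $(g\otimes a)(h\otimes b)=gh\otimes ab$ and $(g\otimes a)^*=g\otimes a^*$. We have $[g\otimes a,h\otimes b]=gh\otimes[a,b]$ and $K(A^\natural)=K(A)^\natural$.

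\begin{lemma}\label{Lenv}
If $I_t$ has zero right annihilator in $A$, then $\Lambda=A^\natural$ and $t$ satisfy the assumption of Section \ref{Sfi}.
\end{lemma}

\begin{proof}
Since $J^*=J$, it suffices to consider the right annihilator. Let $W\subseteq A[\xi]$ be the span of the polynomials $a\,c(t;y)\,a'$ with $a,a',y_i\in A$ homogeneous. Suppose that $Jm=0$, where $m=\sum g\otimes m_g\neq0$, the $g$ being Grassmann monomials and $m_g\in A[\xi]$. Multiplying the odd elements among $a,a',y_i$ by distinct generators not occurring in $m$, we see that $Wm_g=0$ for every $g$.

We now use McCoy's argument for polynomial rings. Choose a nonzero $p\in A[\xi]$ with $Wp=0$ and with the fewest terms, and fix a monomial order. Since $I_tp\ne0$, some $f\in W$ has a coefficient $b$ with $bp\ne0$. Take the highest such coefficient. From $fp=0$ it follows that $b$ annihilates the leading coefficient of $p$. So $bp$ has fewer terms than $p$, while $Wbp\subseteq Wp=0$. This is a contradiction.
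\end{proof}

\begin{theorem}\label{Tample}
Let $A$ be an ample $*$-superalgebra, $B$ any $*$-superalgebra, and $S$ a Lie ideal of $K(B)$. Let $\varphi:S\to A/Z(A)$ be a homomorphism of Lie superalgebras whose image contains $\oL(A)$. Then there is a unique homomorphism $\psi:\langle[S,S]\rangle\to A$ with $\psi([s,s'])=[\varphi(s),\varphi(s')]$ for all $s,s'\in S$.
\end{theorem}

\begin{proof}
Take $\Lambda=A^\natural$. Since $Z(A)^\natural\subseteq C$ and $X\subseteq L(A)^\natural$, Theorem \ref{Tungraded} applies to the map $S^\natural\to Q/C$ given by $\id\otimes\varphi$. It yields a homomorphism $\Psi:\langle S^\natural\rangle\to Q$ such that
$$\Psi(gh\otimes[s,s'])=gh\otimes[\varphi(s),\varphi(s')]\quad\text{for }g\otimes s,\ h\otimes s'\in S^\natural.$$
Consider a homogeneous relation $\sum_j\prod_i[s_{ji},s_{ji}']=0$ in $B$, with homogeneous entries in $S$. Let $g$ be a sufficiently long nonzero Grassmann monomial of the same parity. For each $j$ we can cut $g$ into consecutive factors having the parities of $s_{j1},s_{j1}',s_{j2},\dots$. Applying $\Psi$ gives $g\otimes\sum_j\prod_i[\varphi(s_{ji}),\varphi(s_{ji}')]=0$. So $\psi$ is well defined.
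\end{proof}

The computation in the next lemma is of a kind that goes back to Herstein.

\begin{lemma}\label{Lgen}
If $A\ne0$ is ample, then $A^\circ$ contains a nonzero $*$-ideal of $A$. If $A$ is full, then $A^\circ=A$.
\end{lemma}

\begin{proof}
Put $U=[L,L]^\natural$ and $R=(A^\circ)^\natural$, and let $x,y,z\in U$. For skew $a\in A^\natural$ we have $[x\circ y,a]\in R$ by \eqref{eext}. For symmetric $a$ we have $[x\circ y,a]=[x,y\circ a]+[y,x\circ a]\in U$. Thus $w=[x\circ y,z]$ satisfies
$$wa=[x\circ y,za]-z[x\circ y,a]\in R\quad\text{for all }a\in A^\natural,$$
and similarly $aw\in R$. If $w'$ is another such element, then $A^\natural ww'A^\natural\subseteq R$. Hence $ww'\in M^\natural$, where $M$ is the $*$-ideal $\{a\in A\mid AaA\subseteq A^\circ\}$.

Replace each of the six entries of $ww'$ by a commutator of two new variables. We see that a nonzero multilinear polynomial of degree $12$ vanishes on $L(A/M)^\natural$. By Lemma \ref{Lenv} and Proposition \ref{Pquasi}(a), $A/M$ is not ample unless it is zero.

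If $A\ne0$ is ample, it follows that $M\ne0$, and $AMA$ is the required ideal. If $A$ is full, then $A^2=A$, so $Aa\subseteq M$ implies $a\in M$. Thus $A/M$ is full, hence zero, and $A=A^3\subseteq A^\circ$.
\end{proof}

\begin{theorem}\label{Tfull}
Let $A$ and $B$ be full $*$-superalgebras.
\begin{itemize}
\item[(a)] Every surjective homomorphism $\varphi:\oL(B)\to\oL(A)$ is induced by a unique surjective $*$-homomorphism $\psi:B\to A$. If $\varphi$ is bijective, so is $\psi$.
\item[(b)] Every superderivation of $\oL(A)$ is induced by a unique superderivation of $A$ commuting with $*$.
\item[(c)] Every grading of the superalgebra $\oL(A)$ by an abelian group is induced by a unique grading of $A$ with $*$-invariant components.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemmas \ref{Lgen} and \ref{Lperf}, $L(A)$ and $L(B)$ are perfect and generate $A$ and $B$. Theorem \ref{Tample}, with $S=L(B)$, gives a homomorphism $\psi:B\to A$ satisfying \eqref{eind}. It maps $L(B)$ onto $L(A)$ and induces $\varphi$. It is therefore onto, and it commutes with $*$ because it does so on generators. If $\varphi$ is bijective, apply the same argument to $\varphi^{-1}$.

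For the other parts, let $R$ be a unital supercommutative superalgebra. The graded tensor product $R\otimes A$, with the superinvolution $\id\otimes*$, is full, and $\oL(R\otimes A)=R\otimes\oL(A)$.

(b) Let $D$ be a homogeneous superderivation. Take $R=F[\epsilon]$ with $\epsilon^2=0$ and $|\epsilon|=|D|$, and apply (a) to the automorphism $\id+\epsilon D$. By \eqref{eind}, the resulting $\psi$ satisfies $\psi(1\otimes a)=1\otimes a+\epsilon\otimes\delta(a)$ for a linear map $\delta$. This is the required superderivation.

(c) Let $\Gamma$ be the group and $R=F\Gamma$. Apply (a) to the automorphism $r\otimes x\mapsto r\gamma\otimes x$, $x\in\oL_\gamma$, and put $A_\gamma=\{a\mid\psi(1\otimes a)=\gamma\otimes a\}$. These spaces are independent and $*$-invariant, and $A_\gamma A_{\gamma'}\subseteq A_{\gamma\gamma'}$. By \eqref{eind}, $[\oL_\gamma,\oL_{\gamma'}]\subseteq A_{\gamma\gamma'}$. Since these commutators generate $A$, we obtain both existence and uniqueness.
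\end{proof}

\begin{remark}
We have not tried to optimize $N$. For $*$-prime superalgebras the sharp bound is obtained below. We do not know the sharp bound in Theorem \ref{Tfull} for arbitrary unital superalgebras.
\end{remark}

\section{Second case: finite-dimensional superalgebras over an algebraically closed field}\label{Ssecond}

In this section $F$ is algebraically closed, and $A$ and $B$ belong to the four types listed in Section \ref{Sprel}. The results are known in characteristic $0$ \cite{Kac,Ser}; the proofs below work in every characteristic other than $2$. We call an isomorphism $\oL(B)\to\oL(A)$ \emph{standard} if it is induced by a $*$-isomorphism. In types (sl) and (q) the standard automorphisms are those induced by automorphisms of $U$ and by negatives of its superantiautomorphisms.

Put $\mf g=[\oL_0,\oL_0]$. In types (sl) and (pe), and in type (osp) with $m=2$, we have $\oL_1=P\oplus P'$ for two irreducible $\mf g$-modules $P$ and $P'$. They are the upper and lower off-diagonal blocks in the first two cases, and the eigenspaces of $\mf{so}_2$ in the third. A direct check shows that
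\begin{equation}\label{efaith}
x\in\oL_0\oplus P',\quad[x,P]=0\quad\Longrightarrow\quad x=0,
\end{equation}
and likewise with $P$ and $P'$ interchanged. So an automorphism that preserves $P'$ and is the identity on $P$ is the identity: first on $\oL_0$, and then on $P'$. In the same way, an even derivation that preserves $P'$ and kills $P$ is zero.

\begin{theorem}\label{Tsplit}
Every isomorphism $\varphi:\oL(B)\to\oL(A)$ is standard, unless $\mathrm{char}(F)=3$ and $A$ is of type {\rm(osp)} with $(m,2n)=(4,2)$.
\end{theorem}

\begin{proof}
We first show that $A$ and $B$ have the same type. Consider the $\mf g$-module $\oL_1$. In type (sl), $P$ and $P'$ are nonisomorphic and have equal dimensions. In type (pe) their dimensions differ. In type (osp) with $m=2$ they are isomorphic. In the remaining cases $\oL_1$ is indecomposable. Finally, in type (q) the algebra $\mf g=\mf{psl}_n$ is simple and $\dim\oL_0=\dim\oL_1$. In type (osp) it is simple only for $m\le2$, and then $\dim\oL_0>\dim\oL_1$.

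\emph{Type} (sl). The negative supertranspose interchanges $P$ and $P'$, so we may assume that $\varphi$ respects them. For $b\in P$ and $c\in P'$, the bracket $[b,c]$ is the class of $(bc,cb)$. If $b$ has rank $r$, its centralizer in $P'$ thus has dimension $(m-r)(n-r)$, except that the dimension is $1$ if $r=m=n$. For $b\ne0$ the maximum is $(m-1)(n-1)$, attained exactly at rank one. Together with $\dim P=mn$ this determines $m$ and $n$. So we may take $B=A$, and $\varphi$ preserves the set of rank one matrices in $P$.

Hence $\varphi$ induces an automorphism of the Segre variety $\mathbb P^{m-1}\times\mathbb P^{n-1}$. Such an automorphism is a product of projective transformations, possibly followed by the interchange of the factors when $m=n$. Therefore $\varphi(b)=gbh$ on $P$, or $m=n$ and $\varphi(b)=gb^Th$, with $g,h$ invertible. The first map comes from a conjugation. The second comes from the negative supertranspose followed by conjugation by an odd matrix. By \eqref{efaith}, $\varphi$ is standard.

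\emph{Type} (pe). By dimensions, we may take $B=A$, and $\varphi$ preserves $P$ and $P'$. A symmetric matrix $b\in P$ of rank $r$ has centralizer $\{c\in P'\mid bc=0\}$, of dimension $\binom{n-r}2$. As $n\ge3$, $\varphi$ preserves rank one. It thus induces an automorphism of the Veronese variety $\mathbb P^{n-1}$, and $\varphi(b)=gbg^T$ for some invertible $g$. By \eqref{efaith}, $\varphi$ is conjugation by $\operatorname{diag}(g,(g^T)^{-1})$.

\emph{Type} (q). Again we may take $B=A$. Let $e_i$ be the class of $e_{ii}$ in $\mf{pgl}_n$, and let the matrix $u$ represent $\varphi(e_i)$. On $\mf{sl}_n$ the operator $\ad u$ is diagonalizable, has eigenvalues $0,\pm1$, and has rank $2n-2$. So $u$ is diagonalizable, with two eigenvalues of multiplicities $n-1$ and $1$ that differ by $\pm1$. Hence $\varphi(e_i)$ is the class of $\pm p_i$ for a rank one idempotent $p_i$.

The $p_i$ are distinct. They commute, since $[p_i,p_j]$ is a scalar matrix of rank at most $2$. So they are orthogonal, and $\sum e_i=0$ forces the signs to agree. The map $a+b\omega\mapsto a^T+\sqrt{-1}\,b^T\omega$ is a superantiautomorphism. After composing with standard automorphisms we may therefore assume that $\varphi(e_i)=e_i$ for all $i$.

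Now $\varphi(e_{ij})=a_{ij}e_{ij}$ and $\varphi(e_{ij}\omega)=b_{ij}e_{ij}\omega$ for $i\ne j$. We have $a_{ij}a_{ji}=1$ and $a_{ij}a_{jk}=a_{ik}$ for distinct $i,j,k$. After a diagonal conjugation, $a_{ij}=1$. The relations
\begin{equation}\label{eq}
[e_{ij},e_{jk}\omega]=[e_{ij}\omega,e_{jk}]=e_{ik}\omega,\qquad[e_{ij}\omega,e_{jk}\omega]=e_{ik}
\end{equation}
show that all $b_{ij}$ equal one scalar $b$, with $b^2=1$. The elements $e_{ij},e_{ij}\omega$ generate $\oL$, so $\varphi$ is the identity or the parity automorphism.

\emph{Type} (osp). Here $\oL_0=\mf{so}(V_0)\oplus\mf{sp}(V_1)$ and $\oL_1=V_0\otimes V_1$. Over a simple ideal of $\oL_0$, the module $\oL_1$ is a sum of copies of one irreducible module. The invariant form of this module is alternating precisely for $\mf{sp}(V_1)$ and, if $m=4$, for the two ideals $\mf{sl}_2$ of $\mf{so}_4$. Unless $(m,2n)=(4,2)$, the ideal $\mf{sp}(V_1)$ is the unique largest among these.

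If $(m,2n)=(4,2)$, there are three ideals $\mf{sl}_2$, and the same must hold for $B$. On them the supertrace form equals the trace form of the two-dimensional module multiplied by
\begin{equation}\label{e221}
2,\quad2,\quad-1,
\end{equation}
the last number belonging to $\mf{sp}(V_1)$. Since $\oL$ is simple, its even invariant form is unique up to a scalar. So $\mf{sp}(V_1)$ is again distinguished, provided that $\mathrm{char}(F)\ne3$.

We may thus take $B=A$ and assume that $\varphi$ preserves $\mf{sp}(V_1)$ and its centralizer $\mf{so}(V_0)$. The restriction of $\varphi$ to $V_0\otimes V_1$ normalizes the associative algebra $1\otimes\operatorname{End}(V_1)$ generated by $\mf{sp}(V_1)$. By the Skolem--Noether theorem it equals $g\otimes h$ for some $g,h$. As $h$ normalizes $\mf{sp}(V_1)$, it is a similitude, and we rescale it to an isometry. Up to a fixed nonzero scalar, the $\mf{sp}(V_1)$-component of $[u\otimes v,u'\otimes v']$ is the operator
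$$w\mapsto(u,u')\bigl((v,w)v'+(v',w)v\bigr).$$
Since $\varphi$ acts on $\mf{sp}(V_1)$ as conjugation by $h$, it follows that $g$ is an isometry. So $\varphi$ agrees with conjugation by $g\oplus h$ on $\oL_1$, which generates $\oL$.
\end{proof}

The exception in Theorem \ref{Tsplit} does occur. The automorphisms in the next example are known from the theory of composition superalgebras; see \cite{CE}.

\begin{example}\label{Etri}
Let $\mathrm{char}(F)=3$ and $\oL=\mf{osp}(4|2)=\mf{sl}(W)^{\oplus3}\oplus W^{\otimes3}$, where $\dim W=2$. The numbers \eqref{e221} are now equal. The supertrace form on $W^{\otimes3}$ is a multiple of the tensor cube of the alternating form on $W$. So every permutation of the three factors preserves the supertrace form, as well as the brackets with even elements. These determine the bracket of two odd elements, so the permutation is an automorphism. If it moves $\mf{sp}(V_1)$ it is not standard, because an automorphism of $M(4|2)$ preserves both summands of $M_4(F)\oplus M_2(F)$.
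\end{example}

Nor can dimension $16$ be allowed, because of the well-known outer automorphisms of $\mf{psl}(2|2)$.

\begin{example}\label{Epsl}
Let $U=M(2|2)$, so that $\oL_0=\mf{sl}_2\oplus\mf{sl}_2$. Write $\tilde c$ for the adjugate of a $2\times2$ matrix $c$. The map
$$\left[\begin{matrix}a&b\\c&d\end{matrix}\right]\mapsto\left[\begin{matrix}a&b+\tilde c\\c&d\end{matrix}\right]$$
commutes with the action of $\oL_0$, and changes the square of an odd element by the scalar matrix $\det c$. It is thus an automorphism of $\mf{psl}(2|2)$. It is not standard, as it maps the lower block onto neither off-diagonal block.
\end{example}

For derivations there is no exception.

\begin{theorem}\label{Tder}
Every superderivation $D$ of $\oL(A)$ is induced by $\ad k$ for some $k\in K(A)$.
\end{theorem}

\begin{proof}
Let $\mf h$ be the space of even diagonal elements of $K$. The corresponding torus grades $\oL$ by a lattice with the usual basis $\varepsilon_1,\dots,\varepsilon_r$. The basis vectors of the natural module have weights $\varepsilon_i$ in types (sl) and (q), weights $\pm\varepsilon_i$ in type (pe), and weights $\pm\varepsilon_i$ and possibly $0$ in type (osp). We may assume that $D$ has a definite parity and a definite weight $\gamma=\sum\gamma_i\varepsilon_i$. Then $\sum|\gamma_i|\le4$. For $h\in\mf h\cap L$ we have $\gamma(h)D=-\ad(Dh)$. So we may also assume that $\gamma$ vanishes on $\mf h\cap L$.

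We claim that $\gamma=0$ or $D=0$. In type (sl), $\gamma$ is a multiple of the supertrace on $\mf h$. The multiple is zero since $m+n\ge5$. In type (q), $\mf h\subseteq L$. In both cases $|\gamma_i|\le2$, so $\gamma=0$.

In type (osp), $\mf h\subseteq L$, and the only nonzero possibility is $\gamma=\pm3\varepsilon_i$ in characteristic $3$. Then $D$ kills all weight spaces except possibly those of weights $\mp\varepsilon_i$ and $\mp2\varepsilon_i$. Since $r\ge2$, \eqref{eunits} shows that these are spanned by brackets of other weight vectors. So $D=0$.

In type (pe), the $\gamma_i$ are all equal in $F$ and their sum is even. If $\gamma\ne0$, there are two possibilities. The first is $n=4$ and $\gamma=\pm(1,1,1,1)$. Then $D$ kills $\oL_0$ and is a module map between $P$ and $P'$, hence zero. The second is $n=3$, $\mathrm{char}(F)=3$ and $\gamma=\pm(1,1,-2)$ up to order. Then $D$ is even and preserves $P$ and $P'$. No two weights of $P'$ differ by $\gamma$, so $D(P')=0$, and $D=0$ by \eqref{efaith}. This proves the claim.

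Now let $\gamma=0$. For $h\in\mf h\cap L$ we have $\ad(Dh)=0$, so $Dh=0$. Outside type (q), the weight determines the parity and the spaces of nonzero weight are one-dimensional. So $D$ is even, and is scalar on each of these spaces. Take a base of the root system of $\mf g$, and add one weight of $P$ in the cases where $P$ is defined. These weights are linearly independent on $\mf h$, since $\mathrm{char}(F)\neq2$. After subtracting $\ad h$ for a suitable $h\in\mf h$, the map $D$ kills their weight vectors. It then kills the opposite root vectors of $\mf g$ as well, and hence $\mf g$. If $P$ is defined, then $D(P)=0$ by irreducibility, and $D=0$ by \eqref{efaith}. Otherwise $\mf g=\oL_0=[\oL_1,\oL_1]$, and $D$ acts on the irreducible module $\oL_1$ as a scalar $b$ with $2b=0$.

In type (q), $D(e_{ij})=a_{ij}e_{ij}\omega^{|D|}$, where $a_{ij}+a_{ji}=0$ and $a_{ij}+a_{jk}=a_{ik}$. After subtracting $\ad(h\omega^{|D|})$ for a diagonal $h$, we have $D(\oL_0)=0$. By \eqref{eq}, $D(e_{ij}\omega)=b\,e_{ij}\omega^{1+|D|}$ for a single scalar $b$. If $D$ is even, then $2b=0$. If $D$ is odd, then $D=\frac b2\ad\omega$.
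\end{proof}

\section{General prime and simple superalgebras with superinvolution}

Call a $*$-prime superalgebra $A$ \emph{exceptional} if $\mathrm{char}(F)=3$, $A$ is PI, and $\widehat A\otimes_E\overline E$ is $M(4|2)$ with the orthosymplectic superinvolution. An isomorphism $\psi:Q(B)\to Q(A)$ is said to induce $\varphi:\oL(B)\to\oL(A)$ if $\psi(x)$ is congruent to $\varphi(x)$ modulo $Z(Q(A))$ for all $x\in L(B)$. The following is our main result.

\begin{theorem}\label{Tmain}
Let $A$ and $B$ be $*$-prime superalgebras with nonzero odd parts and with central dimensions greater than $16$, possibly infinite.
\begin{itemize}
\item[(a)] If $A$ is not exceptional, every isomorphism $\varphi:\oL(B)\to\oL(A)$ is induced by a unique isomorphism of superalgebras $\psi:Q(B)\to Q(A)$. It restricts to a $*$-isomorphism $B^\circ\to A^\circ$. If $A$ and $B$ are $*$-simple, it restricts to a $*$-isomorphism $B\to A$.
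\item[(b)] If $A$ is $*$-simple, every superderivation of $\oL(A)$ is induced by a unique superderivation of $A$ commuting with $*$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Suppose first that $A$ is not PI. It is ample by Lemma \ref{Lexamples}, so Theorem \ref{Tample} gives a $*$-homomorphism $\psi$ from $B^\circ$ onto $A^\circ$ satisfying \eqref{eind}. By Lemma \ref{Lgen}, $A^\circ$ contains a nonzero $*$-ideal of $A$, and so it is not PI. Hence $B$ is not PI. By symmetry, either both $A$ and $B$ are PI or neither is.

If neither is PI, the same argument applied to $\varphi^{-1}$ shows that $\psi:B^\circ\to A^\circ$ is bijective. It extends uniquely to an isomorphism $Q(B)\to Q(A)$, which is even by uniqueness. Let $x\in L(B)$ and let $y\in L(A)$ represent $\varphi(x)$. For $u\in[L(B),L(B)]$, \eqref{eind} gives $[\psi(x),\psi(u)]=\psi([x,u])=[y,\psi(u)]$. So $\psi(x)-y$ supercommutes with $A^\circ$, hence with $Q(A)$. Thus $\psi$ induces $\varphi$. In the $*$-simple case $A$ and $B$ are full, so $A^\circ=A$ and $B^\circ=B$.

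Now let both be PI. Denote by $O_A,O_B$ their rings of even symmetric central elements, and by $E_A,E_B$ the fields of fractions. The $O_A$-module $\oL(A)$ is torsion-free, and its localization is $\oL(\widehat A)$. Recall that the even centroid of a centerless Lie superalgebra is commutative. Since $\oL(\widehat A)$ remains simple over $\overline{E_A}$, its even centroid is $E_A$.

For $c\in O_B$, the map $\varphi c\varphi^{-1}$ lies in the even centroid of $\oL(A)$. It commutes with $O_A$, so it extends to $\oL(\widehat A)$ and is an element of $E_A$. We get an embedding $E_B\to E_A$ and a semilinear extension $\oL(\widehat B)\to\oL(\widehat A)$ of $\varphi$. The same construction for $\varphi^{-1}$ provides their inverses. We may thus identify $E_B$ with $E_A=E$ and regard $\varphi$ as an $E$-linear isomorphism $\oL(\widehat B)\to\oL(\widehat A)$.

By Theorem \ref{Tsplit}, $\varphi\otimes\id$ is induced by a $*$-isomorphism $\psi:\widehat B\otimes_E\overline E\to\widehat A\otimes_E\overline E$. By \eqref{eind}, $\psi$ maps $B^\circ$ onto $A^\circ$, and it maps $\widehat B^{\,\circ}=\widehat B$ onto $\widehat A^{\,\circ}=\widehat A$. If $A$ and $B$ are $*$-simple, then $\widehat A=A$ and $\widehat B=B$.

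In both cases $\psi$ is determined on $B^\circ$, and hence on $Q(B)$.

(b) If $A$ is not PI, use Theorem \ref{Tfull}(b). Otherwise $A$ is finite-dimensional over $E$. Let $D$ be a homogeneous superderivation of $\oL(A)$ and $c\in E$. The map $\theta=Dc-cD$ satisfies
$$\theta[x,y]=[\theta x,y]=(-1)^{|D||x|}[x,\theta y].$$
If $D$ is odd, computing $\theta^2[x,y]$ in two ways gives $\theta^2=0$. The kernel of $\theta$ is an ideal, so $\theta=0$ and $D$ is $E$-linear.

If $D$ is even, then $\theta=\partial(c)$ for a derivation $\partial$ of $E$. As an ungraded algebra, $A$ is separable over $E$. So $\partial$ extends to a derivation of $A$, the obstruction lying in the Hochschild cohomology group $H^2(A,A)=0$. Take the even part $\delta$ of such an extension and replace it by $\frac12(\delta+*\,\delta\,*)$. After subtracting the derivation that it induces on $\oL(A)$, we may again assume that $D$ is $E$-linear.

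Finally, the map $\ad:K(A)\to\operatorname{Der}_E\oL(A)$ is onto, because by Theorem \ref{Tder} it becomes onto over $\overline E$.
\end{proof}

Examples \ref{Etri} and \ref{Epsl} show that neither exclusion in (a) can be removed. The hypothesis on the odd part cannot be dropped either, in view of the triality of $\mf{so}_8$.

For $A=U\times U^{\rm op}$ we obtain the result for superalgebras without superinvolution. Such an $A$ is never exceptional.

\begin{corollary}
Let $U$ and $V$ be simple superalgebras with nonzero odd parts, of dimension greater than $16$ over the even parts of their centroids. Every isomorphism
$$[V,V]/([V,V]\cap Z(V))\to[U,U]/([U,U]\cap Z(U))$$
is induced by an isomorphism $V\to U$ or by the negative of a superantiisomorphism. Every superderivation of the latter Lie superalgebra is induced by a superderivation of $U$.
\end{corollary}

\begin{proof}
A $*$-isomorphism $V\times V^{\rm op}\to U\times U^{\rm op}$ maps $V$ onto one of the two factors. A superderivation of $U\times U^{\rm op}$ preserves both factors, since $U^2=U$.
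\end{proof}

The problems for $K$ and $[K,K]$ themselves reduce to the one for $\oL$.

\begin{corollary}
Let $A$ and $B$ both be full, or let both be $*$-simple and as in Theorem \ref{Tmain}{\rm(a)}. Every isomorphism $L(B)\to L(A)$ extends to a $*$-isomorphism $B\to A$. Every isomorphism $\varphi:K(B)\to K(A)$ is of the form $\psi+\tau$, where $\psi:B\to A$ is a $*$-isomorphism and $\tau:K(B)\to Z(A)$ is an even linear map vanishing on $L(B)$.
\end{corollary}

\begin{proof}
Since $L$ generates the superalgebra, its center is $L\cap Z$. An isomorphism $\varphi:L(B)\to L(A)$ therefore induces an isomorphism $\oL(B)\to\oL(A)$, which comes from a $*$-isomorphism $\psi$. By \eqref{eind}, $\psi=\varphi$ on $[L(B),L(B)]=L(B)$. If $\varphi$ is defined on $K(B)$, then $\varphi(k)-\psi(k)$ supercommutes with $L(A)$ for every $k\in K(B)$, and so lies in $Z(A)$.
\end{proof}

\end{document}
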